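\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pl}{\PP^2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rto}{\dasharrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\elm}{elm}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\title[Rulings and Cremona minimal models]
{Rulings and Cremona minimal models\\ of curves on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Calabri and Ciliberto which classify irreducible curves on rational surfaces up to birational maps and describe their plane models of least degree. The main step is that a ruled surface with a birational morphism to the plane can be contracted to $\F_1$ along its ruling. We also correct three details in the list of minimal plane models.
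\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Cremona transformations do not preserve the degree of an irreducible plane curve. One therefore wants to know the curves of least degree in each equivalence class, the \emph{Cremona minimal} ones. This is part of the problem of classifying, up to birational maps, the pairs $(S,C)$ formed by a rational surface and an irreducible curve on it.

The question was studied by Noether, Jung and Castelnuovo, and the early literature is surveyed in \cite{Coolidge}. It was taken up again by Nagata \cite{Nagata}, Kumar and Murthy \cite{KM}, Dicks \cite{Dicks} and Iitaka \cite{Iitaka}. Calabri and Ciliberto classified both the pairs and their Cremona minimal models in \cite[Theorems 9.4 and 9.7]{CC}. Independently, Mella and Polastri characterized the curves of minimal degree in \cite[\S 3]{MP}.

Our aim is a simpler proof of the two theorems of \cite{CC}. Their full statements are Theorems \ref{thm1} and \ref{thm2} below, and they may be summarized as follows. Here $F$ is a fibre of the Hirzebruch surface $\F_n$.

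\begin{theorem}\label{thmA}
A pair $(S,C)$ which is not equivalent to a line in the plane is equivalent to a pair $(T,D)$ such that, for some rational number $\mu$, all points of $D$ have multiplicity at most $\mu$ and one of the following holds:
\begin{enumerate}
\item[(I)] $T=\Pl$ and $D\equiv-\mu K_T$;
\item[(II)] $T=\F_0$ or $\F_2$, $D\equiv -\mu K_T$, and no point has multiplicity $\mu$;
\item[(III)] $T=\F_n$, $D\equiv-\mu K_T+aF$ with $a>0$, and $n$ is least among the models of this form.
\end{enumerate}
The pair $(T,D)$ is unique up to isomorphism, except possibly if $D$ has at least three points of multiplicity $\mu$ in case (I), or at least two in case (III).
\end{theorem}

We call these pairs \emph{standard}, and we put $a=0$ in cases (I) and (II).

\begin{theorem}\label{thmB}
In case (I) the curve $D$ is Cremona minimal. In the other cases, consider the clusters of points $p$ whose elementary transformations take $T$ to $\F_1$, and let $m_p$ be the multiplicity of $D$ at $p$. The Cremona minimal models come, by contracting the negative section of $\F_1$, from the clusters which minimize $\sum(\mu-m_p)$. Their degree is $3\mu+a+\sum(\mu-m_p)$.
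\end{theorem}

The proof in \cite{CC} uses the theorem of Coolidge and Kumar--Murthy, Zariski decompositions, the classification of surfaces of minimal degree, and theorems of Iitaka and Jung. Its hardest step reduces arbitrary Cremona maps to de Jonqui\`eres maps, by an induction modelled on the proof of the Noether--Castelnuovo theorem. The argument in \cite{MP} uses log minimal models and log Kodaira dimension, together with a case analysis of the three worst singularities of a minimal curve.

We need only blow-ups, elementary transformations and one application of Riemann--Roch. A ruling of least degree on the curve gives the standard model. The degree of any plane model is then a sum of non-negative terms, computed on a surface $X$ which dominates both $T$ and the plane. By Lemma \ref{lem:key}, the \emph{same} surface $X$ can be contracted to $\F_1$ along the ruling of $T$. This gives a second plane model, for which no term of the sum is larger. Thus a Cremona map never has to be factored.

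Several ingredients are borrowed. Standard pairs are variants of Iitaka's $\sharp$-models and of the standard models of \cite{MP}, and our existence proof recasts the descent of \cite[\S3]{MP} as an extremal choice. The normalization of $n$, the $\natural$-models and the good clusters come from \cite{CC}. So does the use of the last adjoint system, which goes back to Castelnuovo. The computation in Lemma \ref{lem:key} is that of the Noether--Fano inequality. The lemma is close in spirit to \cite{Nagata, Harbourne} and may be known to experts; what seems new is the comparison of degrees that it permits.

After the preliminaries in \S\ref{s:prel}, we prove two lemmas on contractions in \S\ref{s:contr}. Standard models are treated in \S\ref{s:std} and plane models in \S\ref{s:plane}. The classification is read off in \S\ref{s:main}. Finally, \S\ref{s:appl} contains some consequences, and the examples which justify our amendments to the statement in \cite{CC} (see Remark \ref{rem:diff}).

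\section{Preliminaries}\label{s:prel}

\subsection{Notation and conventions}
All surfaces are smooth, projective and rational over $\mathbb C$, and $\equiv$ denotes linear equivalence of $\mathbb Q$-divisors. A \emph{pair} $(S,C)$ consists of a surface and an irreducible curve on it. Two pairs are \emph{equivalent}, or \emph{models} of each other, if a birational map of the surfaces takes one curve birationally onto the other. A pair presents the \emph{line case} if it is equivalent to a line in $\Pl$.

A \emph{ruling} is a base point free pencil $|F|$ whose general member is a smooth rational curve. A birational map is \emph{fibred} if it respects given rulings. On $\F_n$ we fix a ruling $|F|$ and a section $E$ with $E^2=-n$. As $-K\equiv 2E+(n+2)F$, every divisor $A$ on $\F_n$ can be written
\begin{equation}\label{eq:Fn}
A\equiv -tK+bF,\qquad\text{with}\quad A\cdot F=2t,\quad A\cdot E=(2-n)t+b .
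\end{equation}

\subsection{Infinitely near points}\label{ss:points}
Points may be proper or infinitely near. The multiplicity $m_p$ of a curve $D$ does not increase when one passes from $p$ to a point infinitely near to it. The \emph{multiplicity sequence} $m_1\ge m_2\ge\cdots$ of $D$ lists all its points, simple ones included. Thus $m_1\ge1$, and $m_1$ is attained at a proper point.

Let $f\colon X\to T$ be a birational morphism. For each centre $p$ blown up by $f$, let $Z_p$ be the total transform on $X$ of its exceptional curve. The $Z_p$ are effective and independent in $\Pic(X)$. For any divisor $A$ on $X$ and any $t$,
\begin{equation}\label{eq:basic}
A+tK_X\equiv f^*(f_*A+tK_T)+\sum_p (t-A\cdot Z_p)Z_p .
\end{equation}
The strict transform $D_X$ of $D$ has $D_X\cdot Z_p=m_p$. Hence, if $t$ is an integer and $m_p\le t$ at all centres,
\begin{equation}\label{eq:systems}
|D_X+tK_X|=f^*|D+tK_T|+\sum_p(t-m_p)Z_p .
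\end{equation}
In particular, for $j\ge1$, the dimension of $|C+jK_S|$ is the same for all models $(S,C)$ with $C$ smooth.

The \emph{base points} of a birational map $T\rto T'$ are those of the transform of a very ample system on $T'$. Blowing them up gives the \emph{minimal resolution} $f\colon X\to T$, $g\colon X\to T'$. If $H$ is the pull-back by $g$ of a very ample divisor, then $H\cdot Z_p\ge1$ for each base point $p$. A non-linear Cremona transformation has at least three base points.

\subsection{Elementary transformations and clusters}\label{ss:elm}
Let $D\equiv-\mu K+aF$ be an irreducible curve on $\F_n$, with $\mu\ge1$. The elementary transformation $\elm_p\colon\F_n\rto\F_{n\pm1}$ blows up a proper point $p$ and contracts its fibre to a point $p^*$. The transform of $D$ has multiplicity $2\mu-m_p$ at $p^*$, and its other multiplicities are those of $D$ at the points other than $p$. By \eqref{eq:basic} and $Z_p+Z_{p^*}\equiv F$, its class is $-\mu K+(a+\mu-m_p)F$. So, if $m_p=\mu$, neither $a$ nor the multiplicity sequence changes.

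A \emph{chain} consists of the first few consecutive points of a smooth branch transverse to a fibre. A \emph{cluster} $\Gamma$ is a finite, possibly empty, union of chains on distinct fibres. Performing the elementary transformations at its points, in order, gives a fibred map $\elm_\Gamma$.

Up to an isomorphism of the target, every fibred map $\F_n\rto\F_{r}$ is $\elm_\Gamma$, where $\Gamma$ is its set of base points. Indeed, the general member of the transform of the very ample system $|E+(r+1)F|$ is a section. So the base points form a cluster, and the elementary transformation at a proper base point removes it without creating another. Note that $\#\Gamma$ has the parity of $n-r$.

Define the \emph{cost} $c(\Gamma)$ and the integer $\lambda(\Gamma)$ by
\[
c(\Gamma)=\sum_{p\in\Gamma}(\mu-m_p),\qquad
\lambda(\Gamma)=\#\{p\in\Gamma \text{ off } E\}-\#\{p\in\Gamma\text{ on }E\},
\]
where an infinitely near point is on $E$ if it is on its strict transform. Then $\elm_\Gamma$ replaces $a$ by $a+c(\Gamma)$, and it takes $E$ to a section of self-intersection $-n+\lambda(\Gamma)$. We call $\Gamma$ \emph{planar} if the target of $\elm_\Gamma$ is $\F_1$. Thus
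\begin{equation}\label{eq:planar}
\lambda(\Gamma)=n-1\ \Longrightarrow\ \Gamma\text{ is planar}\ \Longrightarrow\ \lambda(\Gamma)\ge n-1 .
\end{equation}
For planar $\Gamma$, contracting the negative section of $\F_1$ to a point $p_0$ gives a plane model $B_\Gamma$. By \eqref{eq:Fn},
\begin{equation}\label{eq:degGamma}
\deg B_\Gamma=3\mu+a+c(\Gamma),
\end{equation}
and $B_\Gamma$ has multiplicity $\deg B_\Gamma-2\mu$ at $p_0$.

\section{Contractions of rational ruled surfaces}\label{s:contr}

In this section $X$ is a surface with a ruling $|F|$.

\begin{lemma}\label{lem:half}
Let $A$ be a divisor which meets all components of fibres non-negatively. There is a fibred birational morphism $X\to\F_n$ such that $A\cdot Z_p\le (A\cdot F)/2$ for all centres $p$.
\end{lemma}

\begin{proof}
If all fibres are irreducible, then $X$ is some $\F_n$. The components of a reducible fibre have negative self-intersection, so those which meet $K_X$ negatively are $(-1)$-curves. Since $K_X\cdot F=-2$, the fibre contains a sum $\Theta+\Theta'$ of two $(-1)$-curves, possibly equal. One of them, say $\Theta$, has $A\cdot\Theta\le (A\cdot F)/2$. Contract it. The image of $A$ still satisfies the hypothesis, and we conclude by induction.
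\end{proof}

\begin{lemma}\label{lem:key}
If $X$ has a birational morphism to $\Pl$, then it has a fibred birational morphism to $\F_1$.
\end{lemma}

\begin{proof}
Let $H$ be the pull-back of a line, and put $e=H\cdot F\ge1$. Take $f\colon X\to\F_n$ as in Lemma \ref{lem:half} with $A=H$, and write $f_*H\equiv-\frac e2K+bF$. By \eqref{eq:basic}, $H+\frac e2K_X$ is equivalent to $bF$ plus an effective $\mathbb Q$-divisor. Intersecting with the nef divisor $H$ gives $1-\frac{3e}2\ge be$, so $b<0$. Now
\[
0\le H\cdot f^*E=(2-n)\frac e2+b
\]
forces $n\le1$.

If $n=0$, then $f$ is not an isomorphism, because $\F_0$ has no birational morphism to $\Pl$. So $f$ factors through the blow-up of a point of $\F_0$, and contracting the fibre through that point leads to $\F_1$.
\end{proof}

\section{Standard models and adjoint linear systems}\label{s:std}

\subsection{Existence of standard models}

\begin{proposition}\label{prop:exist}
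A pair which does not present the line case has a standard model.
\end{proposition}

\begin{proof}
Among all models $(X,C)$ and all rulings $|F|$ on them, choose one for which $k=C\cdot F$ is least. Blowing up does not change $k$, so we may take $C$ smooth.

If $k=1$, then $C$ is a rational point of the generic fibre $\PP^1_{\mathbb C(x)}$, so it is the line $y=0$ in suitable birational coordinates. If $k=0$, then $C$ comes from a fibre of some $\F_n$, or from the exceptional curve of one of the blow-ups which compose $X\to\F_n$. All surfaces in this sequence are covered by copies of $\mathbb A^2$, and such a curve is a line in one of the usual charts. Both alternatives give the line case, so $k\ge2$.

Put $\mu=k/2\ge1$. Lemma \ref{lem:half} with $A=C$ gives a model $(\F_n,D)$ with $D\equiv-\mu K+aF$ and $m_1\le\mu$. If $a>0$, a model of this form with least $n$ is as in (III).

Suppose $a\le0$. From $0\le D\cdot E=(2-n)\mu+a$ we get $n\le2$, and $a=D\cdot E=0$ if $n=2$. If $n=0$, then $|E|$ is a ruling, so $D\cdot E\ge k$ and again $a=0$. Hence, for $n=0,2$, either we are in case (II), or there is a proper point of multiplicity $\mu$, which is off $E$ if $n=2$. The elementary transformation at that point reduces us to $n=1$.

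If $n=1$, contracting $E$ gives a plane curve of degree $d=3\mu+a\le 3k/2$. The lines through a proper point of multiplicity $\nu$ define a ruling, so $d-\nu\ge k\ge 2d/3$. This is case (I), with $d/3$ in place of $\mu$.
\end{proof}

The minimality of $n$ will be used in the following form.

\begin{lemma}\label{lem:flat}
Let $(\F_n,D)$ be standard, with $n\ge1$. Every chain of points of multiplicity $\mu$ has $\lambda\le0$. In particular, all proper points of multiplicity $\mu$ lie on $E$, and $\mu>1$.
\end{lemma}

\begin{proof}
In case (II) there are no such points. In case (III), a chain with $\lambda>0$ has an initial part with $\lambda=1$. This leads to a model on $\F_{n-1}$ with the same $\mu$, $a$ and multiplicities, which is impossible. Finally, a general point of $D$ is off $E$, so $\mu\neq1$.
\end{proof}

\subsection{The last adjoint system}
For a standard pair put $m=\lfloor\mu\rfloor$, $P=D+mK_T$ and $\alpha=\dim|P|$. Then $m_1\le m$. There are five possibilities, which we label as in \cite{CC}; here $L$ is a line.
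\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
 & \text{case} & \mu & P & \alpha\\ \hline
(dp_1) & \text{(I)} & m & 0 & 0\\
(dp_2) & \text{(II)} & m & 0 & 0\\
(r) & \text{(III)} & m & aF & a\\
(b_1) & \text{(I)} & m+\frac13,\ m+\frac23 & L,\ 2L & 2,\ 5\\[2pt]
(b_2) & \text{(II) or (III)} & m+\frac12 & E+(a+1+\frac n2)F & 2a+3
\end{array}
\end{equation}
In the last row $P\cdot E=a-(n-2)/2$. This is positive for $n\le1$, and non-negative for $n\ge2$ because $a\ge(n-2)\mu$ by \eqref{eq:Fn}. Thus $|P|$ is always base point free. In the last two rows it is very ample, unless $P\cdot E=0$ and $n\ge2$, when it defines the minimal desingularization of a cone.

\begin{proposition}\label{prop:adj}
Let $(S,C)$, with $C$ smooth, be a model of the standard pair $(T,D)$. Then $\dim|C+mK_S|=\alpha$ and $|C+jK_S|=\emptyset$ for $j>m$. Moreover, if $1\le j<m$ and $|C+jK_S|\ne\emptyset$, then $|C+(j+1)K_S|\ne\emptyset$.
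\end{proposition}

\begin{proof}
By \S\ref{ss:points} we may assume that $S$ dominates $T$, and the first assertion is \eqref{eq:systems}. If $j>m$, then $j>\mu$, so $C+jK_S$ meets negatively the pull-back of $L$ or of $F$, which is nef. This gives the second assertion.

For the third, let $A\in|C+jK_S|$. Since $|jK_S|=\emptyset$, the curve $C$ is not a component of $A$. An irreducible curve $\Theta$ with $A\cdot\Theta<0$ is therefore different from $C$, and has $\Theta^2<0$ and $K_S\cdot\Theta<0$. So it is a $(-1)$-curve with $C\cdot\Theta<j$. By \eqref{eq:systems}, contracting it preserves $\dim|C+iK|$ for all $i\ge j$. This step does not use the smoothness of $C$, so we may repeat it until $A$ is nef.

As $|A+(m-j)K|\ne\emptyset$, we have $A\ne0$ and $A\cdot(A+(m-j)K)\ge0$. Together with $A^2\ge0$, this yields $A\cdot(A+K)\ge0$. By Riemann--Roch, $h^0(A+K)\ge 1+A\cdot(A+K)/2>0$.
\end{proof}

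\subsection{Uniqueness of standard models}

\begin{proposition}\label{prop:unique}
Let $\phi\colon(T,D)\rto(T',D')$ be an equivalence of standard pairs. Then they belong to the same row of \eqref{eq:table}, and $D$ has multiplicity $m$ at all base points of $\phi$. If $\phi$ is not an isomorphism, then either the row is $(dp_1)$ and there are at least three base points, or it is $(r)$ and there are at least two.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:adj} the two pairs have the same $m$. Let $f\colon X\to T$, $g\colon X\to T'$ be the minimal resolution of $\phi$. Compute the moving and fixed parts of $|D_X+mK_X|$ by \eqref{eq:systems}, once with $f$ and once with $g$. We find that $f^*|P|=g^*|P'|$, and that $g$ contracts $\sum(m-m_p)Z_p$. But $g$ contracts no $Z_p$ entirely, since the resolution is minimal. Hence $m_p=m$ at all base points. We now distinguish three cases according to $f^*P\equiv g^*P'$.

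\emph{The del Pezzo case, $P\equiv0$.} If one pair, say $(T,D)$, is of type $(dp_2)$, there are no base points. Then $\phi$ is a morphism, and it is an isomorphism since $T$ has no $(-1)$-curve. Otherwise $\phi$ is a Cremona transformation, so it is linear or has at least three base points.

\emph{The ruled case, $P\not\equiv0$ and $P^2=0$.} Both pairs are of type $(r)$ and $\phi$ is fibred. They have the same $n$, by minimality, so the number of base points is even. If it is zero, $\phi$ is an isomorphism.

\emph{The big case, $P^2>0$.} Both $T$ and $T'$ are the minimal desingularization of the image of $X$ under $f^*|P|$, so $\phi$ is an isomorphism.
\end{proof}

In the last two proofs the minimality of $n$ was used only for type $(r)$. It is therefore automatic for type $(b_2)$.

\section{Plane models and good clusters}\label{s:plane}

\subsection{The degree of a plane model}
Let $(T,D)$ be standard and let $B$ be any plane model of it. Let $f\colon X\to T$, $g\colon X\to\Pl$ be the minimal resolution of an equivalence. Put $H=g^*L$ and $h_p=H\cdot Z_p\ge1$. If $T=\F_n$, put $e=H\cdot F\ge1$. Take $A=D_X$ and $t=\mu$ in \eqref{eq:basic}, and intersect with $H$. Since $H\cdot K_X=-3$, we get
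\begin{equation}\label{eq:deg}
\deg B=3\mu+ae+\sum_p(\mu-m_p)h_p ,
\end{equation}
where the term $ae$ is absent if $T=\Pl$. All terms are non-negative.

\begin{proposition}\label{prop:plane}
If $T=\Pl$, then $D$ is Cremona minimal. Every Cremona minimal model has the same multiplicity sequence as $D$, and it is projectively equivalent to $D$ unless $m_3=\mu$.
\end{proposition}

\begin{proof}
By \eqref{eq:deg}, $\deg B\ge3\mu=\deg D$, with equality only if all base points have multiplicity $\mu$. In that case $D_X+\mu K_X\equiv0$. Then \eqref{eq:basic}, applied to $g$, shows that $B$ has multiplicity $\mu$ at all centres of $g$. As $f$ and $g$ have equally many centres, the two sequences agree. If there are centres at all, there are at least three.
\end{proof}

\begin{proposition}\label{prop:fibred}
If $T=\F_n$, the Cremona minimal models are, up to projectivities, the curves $B_\Gamma$ with $\Gamma$ a planar cluster of least cost.
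\end{proposition}

\begin{proof}
It suffices to show that $e=1$ whenever $B$ is Cremona minimal. For then the fibres go to the lines of a pencil, so $T\rto\Pl$ lifts to a fibred map $T\rto\F_1$. Thus $B=B_\Gamma$ for a planar cluster $\Gamma$, and \eqref{eq:degGamma} applies.

Suppose $a>0$. Lemma \ref{lem:key} gives a morphism $X\to\F_1\to\Pl$ for which the pull-back $H'$ of a line has $H'\cdot F=1$. It does not contract $D_X$, because $D_X\cdot F\ge2$, so it defines a plane model $B'$. Each $Z_p$ is part of a fibre and $H'$ is nef, hence
\[
H'\cdot Z_p\le H'\cdot F=1\le h_p .
\]
Formula \eqref{eq:deg} holds for $B'$ with $H'$ in place of $H$. Comparing term by term, we get $\deg B-\deg B'\ge a(e-1)$. Therefore $e=1$.

Suppose $a=0$, so that we are in case (II). A proper point of multiplicity $m_1$ is a planar cluster; for $n=2$ it is off $E$ because $D\cdot E=0$. Hence $\sum(\mu-m_p)h_p\le\mu-m_1$. The sum is not empty, since $T$ has no birational morphism to $\Pl$, and $\mu-m_p\ge\mu-m_1>0$. So there is exactly one base point, with $h_p=1$. Writing $f_*H\equiv eE+bF$, we get $2=(f_*H)^2=e(2b-ne)$. As $n$ is even, $e=1$.
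\end{proof}

\subsection{Good clusters}\label{ss:good}
Let $(\F_n,D)$ be standard, with $n\ge2$. Write $D\equiv kE+hF$, so that $k=2\mu$ and $h=(n+2)\mu+a$. The singular points of $D$ on $E$, proper or infinitely near, form a cluster $\Sigma$. Put
\[
n'=n+\#\Sigma,\qquad \gamma=\sum_{q\in\Sigma}(k-m_q).
\]
The map $\elm_\Sigma$ takes $(\F_n,D)$ to the \emph{$\natural$-model} $(\F_{n'},D_\natural)$.

Let $\Delta$ be a cluster of $n'-1$ points of $\F_{n'}$, all off $E$. Let $m'_1\ge\dots\ge m'_{n'-1}$ be the multiplicities of $D_\natural$ at these points, and let $\beta$ be their sum. The cluster $\Delta$ is \emph{good} if $\beta$ is as large as possible.

Any such $\Delta$ is planar, by \eqref{eq:planar}. By \eqref{eq:degGamma}, the plane model $B_\Delta$ has degree
\begin{equation}\label{eq:degDelta}
d=3\mu+a+c(\Sigma)+(n'-1)\mu-\beta=h+\gamma-\beta .
\end{equation}
The \emph{type} of a plane curve is the list of its degree and multiplicities. In it we bracket points which are proximate to the first point $p_0$, that is, which lie on its exceptional curve or on the strict transform of that curve. The points $p^*$ created by $\elm_\Delta$ lie on $E$, so $B_\Delta$ has type
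\begin{equation}\label{eq:goodtype}
(d;\ d-k,\ [k-m'_{n'-1},\dots,k-m'_1],\ \dots).
\end{equation}
The final dots stand for the multiplicities of $D_\natural$ at the points not in $\Delta$. Each of these is at most $m$, or is one of the numbers $k-m_q$ with $q\in\Sigma$.

\begin{proposition}\label{prop:good}
For $n\ge2$, the Cremona minimal models are, up to projectivities, the curves $B_\Delta$ with $\Delta$ good.
\end{proposition}

\begin{proof}
Let $\Gamma$ have least cost among the clusters on $\F_n$ with $\lambda\ge n-1$.

First, $\lambda(\Gamma)=n-1$. Indeed, some chain of $\Gamma$ has $\lambda>0$. Its last point is off $E$, and has multiplicity less than $\mu$ by Lemma \ref{lem:flat}. Deleting this point lowers the cost and lowers $\lambda$ by one. This is a contradiction if $\lambda(\Gamma)>n-1$.

Second, all points of $\Gamma$ on $E$ belong to $\Sigma$. Suppose that such a point $p$ has $m_p\le1$, and is followed by $s\ge0$ points in its chain. Replace these $s+1$ points by $s$ general points of $D$. Then $\lambda$ does not decrease, while the cost drops by at least $\mu-1>0$, a contradiction.

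By the first property and \eqref{eq:planar}, these clusters $\Gamma$ are exactly the planar clusters of least cost. If $\Gamma$ has $u$ points on $E$, it has $n-1+u$ points off $E$. By the second property, we reach $B_\Gamma$ from the $\natural$-model by undoing the transformations at the $\#\Sigma-u$ points of $\Sigma\setminus\Gamma$, and then performing those at the points of $\Gamma$ off $E$. These $n'-1$ steps are all centred off $E$. None of them undoes an earlier one, since the points they create are on $E$. So their centres form a cluster $\Delta$ as above, and $B_\Gamma=B_\Delta$.

By Proposition \ref{prop:fibred}, every Cremona minimal model is therefore some $B_\Delta$. By \eqref{eq:degDelta}, the $B_\Delta$ of least degree are those with $\Delta$ good.
\end{proof}

\section{The main classification theorems}\label{s:main}

Theorem \ref{thmA} follows from Propositions \ref{prop:exist} and \ref{prop:unique}, and Theorem \ref{thmB} from Propositions \ref{prop:plane} and \ref{prop:fibred}. We now give the detailed statements. As before, $m_1\ge m_2\ge\cdots$ is the multiplicity sequence of $D$.

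\begin{theorem}[Classification of pairs]\label{thm1}
Let $(S,C)$ be a pair, with $C$ smooth, which does not present the line case. There is a unique positive integer $m$ with $|C+mK_S|\neq\emptyset$ and $|C+(m+1)K_S|=\emptyset$, and all later adjoint systems are empty. Put $\alpha=\dim|C+mK_S|$. Then $(S,C)$ has a model $(T,D)$, with $m_1\le m$, of exactly one of the following kinds:
\begin{enumerate}
\item[$(dp_1)$] $T=\Pl$, $\deg D=3m$, and $\alpha=0$;

\item[$(dp_2)$] $T=\F_n$ with $n=0,2$, $D\equiv 2mE+(n+2)mF$, $m_1<m$, and $\alpha=0$;

\item[$(r)$] $T=\F_n$, $D\equiv 2mE+((n+2)m+\alpha)F$, $\alpha>0$, and $n$ is least possible; here $n\le2+\lfloor\alpha/m\rfloor$, and for $n\ge1$ all proper points of multiplicity $m$ lie on $E$;

\item[$(b_1)$] $T=\Pl$, $\deg D=3m+\lfloor\alpha/2\rfloor$, and $\alpha=2,5$;

\item[$(b_2)$] $T=\F_n$, $D\equiv(2m+1)E+\bigl((n+2)m+\frac{\alpha+n-1}2\bigr)F$, and $\alpha+n$ is odd; here $\alpha\ge3+n$ for $n\le1$, and $\alpha\ge3+(n-2)(2m+1)$ for $n\ge2$.
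\end{enumerate}
This model is unique up to isomorphism, except possibly in case $(dp_1)$ with $m_1=m_2=m_3=m$ and in case $(r)$ with $m_1=m_2=m$.
\end{theorem}

\begin{proof}
The pairs listed are the standard pairs, sorted according to \eqref{eq:table}. The inequalities on $n$ and $\alpha$ express $a\ge0$ and $D\cdot E\ge0$, and the last claim in $(r)$ is Lemma \ref{lem:flat}. Now apply Propositions \ref{prop:exist}, \ref{prop:adj} and \ref{prop:unique}.
\end{proof}

\begin{theorem}[Cremona minimal models]\label{thm2}
With the same notation, every Cremona minimal model of $(S,C)$ has the following type:
\begin{enumerate}
\item[$(cdp_1)$] $(3m;m_1,m_2,\dots)$, in case $(dp_1)$;

\item[$(cdp_2)$] $(4m-m_1;2m-m_1,2m-m_1,m_2,\dots)$, in case $(dp_2)$ with $n=0$;

\item[$(cdp_3)$] $(4m-m_1;2m-m_1,[2m-m_1],m_2,\dots)$, in case $(dp_2)$ with $n=2$;

\item[$(cr_0)$] $(4m-m_1+\alpha;2m-m_1+\alpha,2m-m_1,m_2,\dots)$, in case $(r)$ with $n=0$ and $m_1<m$;

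\item[$(cr_1)$] $(3m+\alpha;m+\alpha,m_1,m_2,\dots)$, in case $(r)$ with $n=1$, or with $n=0$ and $m_1=m$;

\item[$(cr_2)$] type \eqref{eq:goodtype} for a good cluster, with $k=2m$ and $d=(n+2)m+\alpha+\gamma-\beta$, in case $(r)$ with $n\ge2$;

\item[$(cb_1)$] $(3m+\lfloor\alpha/2\rfloor;m_1,m_2,\dots)$, in case $(b_1)$;

\item[$(cb_2)$] $(3m+\frac\alpha2;m-1+\frac\alpha2,m_1,m_2,\dots)$, in case $(b_2)$ with $n=1$;

\item[$(cb_3)$] $(4m-m_1+\frac{\alpha+1}2;2m-m_1+\frac{\alpha-1}2,2m+1-m_1,m_2,\dots)$, in case $(b_2)$ with $n=0$;

\item[$(cb_4)$] type \eqref{eq:goodtype} for a good cluster, with $k=2m+1$ and $d=(n+2)m+\frac{\alpha+n-1}2+\gamma-\beta$, in case $(b_2)$ with $n\ge2$.
\end{enumerate}
Any two Cremona minimal models are projectively equivalent, except possibly in the following cases:
\begin{enumerate}[(1)]
\item $(cdp_1)$ with $m_3=m$, and $(cr_1)$ with $m_2=m$;
\item $(cdp_2)$, $(cdp_3)$, $(cr_0)$ and $(cb_3)$ with $m_1=m_2$;
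\item $(cr_2)$ and $(cb_4)$, for different good clusters of one and the same $\natural$-model.
\end{enumerate}
Outside case (3), all Cremona minimal models have the same type.
\end{theorem}

\begin{proof}
For $T=\Pl$, Proposition \ref{prop:plane} gives $(cdp_1)$ and $(cb_1)$. For $T=\F_n$, by Proposition \ref{prop:fibred} we have to find the planar clusters of least cost. We then substitute the values of $\mu$ and $a$ from \eqref{eq:table}.

\emph{Case $n=1$.} The empty cluster is planar, so the least cost is $0$. A planar cluster of cost $0$ consists of an even number of points of multiplicity $\mu$, hence it is empty unless $m_2=\mu$. It preserves the multiplicity sequence, so the type is $(3\mu+a;\mu+a,m_1,m_2,\dots)$. This is $(cr_1)$ or $(cb_2)$.

\emph{Case $n=0$.} A planar cluster has an odd number of points, and each proper point is a planar cluster. So the least cost is $\mu-m_1$. If $m_1=\mu$, we get $(cr_1)$ as before. If $m_1<\mu$, the cheapest clusters are the single proper points of multiplicity $m_1$, and the type is
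\[
(4\mu+a-m_1;\ 2\mu+a-m_1,\ 2\mu-m_1,\ m_2,\dots).
\]
This is $(cdp_2)$, $(cr_0)$ or $(cb_3)$. In either event, the cheapest cluster is unique unless $m_1=m_2$.

\emph{Case $n\ge2$.} Proposition \ref{prop:good} gives $(cr_2)$ and $(cb_4)$. In case $(dp_2)$ we have $D\cdot E=0$. So $\Sigma$ is empty, and the good clusters are the single proper points of multiplicity $m_1$. This gives $(cdp_3)$, with a unique model unless $m_1=m_2$.
\end{proof}

\begin{remark}\label{rem:diff}
These are Theorems 9.4 and 9.7 of \cite{CC}, with the multiplicities always numbered from $m_1$. In the second one we have amended three details.
\begin{enumerate}[(i)]
\item In $(cb_4)$ the summands of $\gamma$ are $2m+1-m_q$, whereas \cite{CC} has $2m-m_q$ for both parities.
\item The list of exceptions in \cite{CC} omits $(cb_3)$, and it refers to different good sequences of multiplicities instead of different good clusters. See Example \ref{ex}(a).
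\item In \cite{CC} the multiplicities after the bracket in \eqref{eq:goodtype} are bounded by $m$. For the actual multiplicities this can fail, as Example \ref{ex}(b) shows. Their exact values are given in \S\ref{ss:good}.
\end{enumerate}
\end{remark}

\section{Applications and examples}\label{s:appl}

\subsection{The criteria of Coolidge and Jung}
The adjoint systems of a line are empty. Hence Theorem \ref{thm1} contains Coolidge's criterion \cite{Coolidge, KM}: a pair with $C$ smooth presents the line case if and only if $|C+jK_S|=\emptyset$ for all $j\ge1$.

For completeness we also recover Jung's criterion, which covers all types but $(cr_2)$ and $(cb_4)$, and the description in \cite[Theorem 0.2]{CC}.

\begin{corollary}
Let $B$ be an irreducible plane curve of degree $d>1$. Let $\nu_0\ge\nu_1\ge\nu_2$ be its largest multiplicities, attained at points $p_0,p_1,p_2$, each listed after the points to which it is infinitely near.
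\begin{enumerate}[(i)]
\item If $d\ge\nu_0+\nu_1+\nu_2$, then $B$ is Cremona minimal.
\item If $d<\nu_0+\nu_1+\nu_2$ and $B$ is Cremona minimal, then every point other than $p_0$ of multiplicity at least $(d-\nu_0)/2$ is infinitely near to $p_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The net defining a Cremona map of degree $\delta$ has multiplicities at most $\delta-1$. Intersecting it with \eqref{eq:basic}, for $t=\nu_2$, shows that the image $B'$ of $B$ satisfies
\[
\deg B'-3t\ge(d-3t)\delta-(\nu_0+\nu_1-2t)(\delta-1)\ge d-3t .
\]

(ii) Otherwise there is a proper point $q\ne p_0$ of multiplicity at least $(d-\nu_0)/2$. Take the points $p_0,p_1,q$ if $q\neq p_1$, and $p_0,p_1,p_2$ if $q=p_1$. As $\nu_1>(d-\nu_0)/2$, their multiplicities add up to more than $d$, so they are not collinear. Two of them are proper, so they are the base points of a quadratic transformation. It lowers the degree of $B$, a contradiction.
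\end{proof}

\subsection{Two examples}

\begin{examples}\label{ex}
(a) Let $D\equiv-\frac32K$ be a smooth curve on $T=\F_0$ or $\F_2$. It has genus $4$, and we are in case $(b_2)$ with $m=1$ and $\alpha=3$. Each $p\in D$ gives a Cremona minimal quintic $B_p$, of type $(cb_3)$ or $(cb_4)$ respectively. A projectivity from $B_p$ to $B_q$ induces a self-equivalence of $(T,D)$. By Proposition \ref{prop:unique} this is an automorphism, and it takes the base point $p$ to the base point $q$. Since $D$ has finitely many automorphisms, the curves $B_p$ fall into infinitely many projective classes, although they all have the same multiplicities.

\medskip
(b) On $\F_3$ take affine coordinates at a point $q\in E$, with $E=\{y=0\}$ and fibre $\{x=0\}$. For $h\gg0$, let $D$ be general among the curves of $|5E+hF|$ whose equation at $q$ lies in the ideal $(y-x,x^4)^2$. By Bertini's theorem $D$ is irreducible, and its only singular points are four consecutive double points $q,q_2,q_3,q_4$ on the branch $y=x$. We are in case $(b_2)$, with $m=2$, $\Sigma=\{q\}$ and $n'=4$.

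The singular points of $D_\natural$ are the triple point $q^*$ and the chain $q_2,q_3,q_4$, all on one fibre and off $E$. This chain has $\beta=6$, while a cluster containing $q^*$ has $\beta\le3+1+1$. So the chain is the only good cluster, and the Cremona minimal model has type $(h-3;h-8,[3,3,3],3)$. Its last multiplicity exceeds $m$. Nested singularities on the negative section are also discussed in \cite[\S3]{MP}.
\end{examples}

\end{document}
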